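# Sharp Estimates of Biharmonic and Polyharmonic Functions on Tame Lipschitz and Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp range of $p$ in the $L^p$ Dirichlet problem for $\Delta^m u=0$, for every order and in every dimension, on a class of Lipschitz domains that contains the polyhedra, the semialgebraic domains, and the domains bounded by differences of convex functions. For $n\ge 2m+1$ the range is $2-\varepsilon<p<\frac{2m}{m-1}+\varepsilon$. For the biharmonic equation this is $2-\varepsilon<p<4+\varepsilon$ for all $n\ge5$. The sharp $W^{m,p}$ estimates are also obtained. On convex domains we find larger ranges of $p$, and we show that triharmonic functions with zero Dirichlet data have bounded third derivatives when $n=3,4$.

## 1. Introduction

Fix an integer $m\ge2$ and a bounded Lipschitz domain $\Omega\subset\mathbb R^n$. This paper concerns the $L^p$ Dirichlet problem

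$$
\begin{cases}\Delta^m u=0&\text{in }\Omega,\\ D^\alpha u=f_\alpha&\text{on }\partial\Omega,\quad |\alpha|\le m-1,\\ (\nabla^{m-1}u)^*\in L^p(\partial\Omega).\end{cases}\tag{1.1}
$$

The array $\{f_\alpha\}$ lies in the $L^p$ closure of the arrays of traces of smooth functions. It is attained non-tangentially almost everywhere, and $(\cdot)^*$ is the non-tangential maximal function.

Solvability for $2-\varepsilon<p<2+\varepsilon$ is due to Dahlberg, Kenig and Verchota [DKV] for $m=2$, and to Verchota [V] for all $m$; see also [PV3]. Pipher and Verchota [PV1, PV2] reached $p=\infty$ for $n\le3$. For $n\ge4$ they showed that (1.1) may fail above

$$
p(m,n)=\frac{2(d-1)}{d-3},\qquad d=\min(n,2m+1).\tag{1.2}
$$

Shen [S1, S2] proved solvability for $2-\varepsilon<p<p(m,n)+\varepsilon$ when $m=2$, $n\le7$, and when $m\ge3$, $n\le2m+2$. In [S3] he enlarged the range for $m=2$, $n\ge8$, and obtained all $2-\varepsilon<p<\infty$ for biharmonic functions on convex domains. The upper endpoints for Lipschitz domains in these papers tend to $2$ as $n\to\infty$, whereas (1.2) stays at $\frac{2m}{m-1}$.

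We have two aims. The first is to reach (1.2) for all $m$ and $n$ on a large class of Lipschitz domains. The second is to carry the theory for convex domains beyond the biharmonic equation.

For a Lipschitz function $\varphi$ on $\mathbb R^{n-1}$, put

$$
\omega_\varphi(x,r)=\frac1r\sup_{|y|\le r,\ 0\le t\le1}\big|\varphi(x+ty)-(1-t)\varphi(x)-t\varphi(x+y)\big|.\tag{1.3}
$$

This number vanishes when the graph is a cone with vertex over $x$, however sharp that cone may be. Its logarithmic average defines a seminorm,

$$
[\varphi]=\limsup_{L\to\infty}\ \sup_{x,\ 0<R\le1}\ \frac1L\int_{e^{-L}R}^R\omega_\varphi(x,r)\,\frac{dr}r,\tag{1.4}
$$

which is at most the Lipschitz constant of $\varphi$. We call $\varphi$ *tame* if $[\varphi]=0$. We call $\Omega$ tame if it is locally, after rotations, the region above the graph of a tame function.

The tame functions form a closed subspace of the Lipschitz functions. By Lemma 2.4 this subspace contains the convex, the piecewise linear and the semialgebraic Lipschitz functions, as well as $C^1_0$. There is no restriction on the Lipschitz constant, and no stratification of the boundary is assumed.

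Let $\mathcal F$ denote either the family of all $\varphi$ with Lipschitz constant at most $M$, or the subfamily of convex ones. We use the following terms.

- A *cone* is a function with $\varphi(ty)=t\varphi(y)$ for $t>0$.
- A cone has an *edge of codimension $d$* if its epigraph is invariant under translation by a subspace of dimension $n-d$.
- A *homogeneous solution* of degree $\lambda\in\mathbb C$ is a nonzero $v\in H^m_{loc}(\mathbb R^n)$ that vanishes below the graph, is polyharmonic above it, and satisfies $v(tx)=t^\lambda v(x)$.

Our results rest on the following reduction.

**Theorem 1.5.** *Let $n\ge4$ and $p>2$. Suppose that, for $1\le d\le n$, every homogeneous solution on a cone in $\mathcal F$ with an edge of codimension $d$ satisfies*

$$
\operatorname{Re}\lambda>m-1-\frac{d-1}p.\tag{1.6}
$$

*Then there is $\eta_0=\eta_0(m,n,M,p)>0$ with the following property. If $\Omega$ is locally given by functions $\varphi\in\mathcal F$ with $[\varphi]\le\eta_0$, then (1.1) is uniquely solvable in $L^q$ for $2-\varepsilon<q<p+\varepsilon$.*

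We will verify (1.6) with $p=\frac{2m}{m-1}$ for all Lipschitz cones, and with larger $p$ for convex cones. This leads to the following.

**Main Theorem.** *Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^n$ and $m\ge2$.*

*a) Let $n\ge2m+1$. Suppose that $\Omega$ is tame or, more generally, is locally given by functions with Lipschitz constant at most $M$ and $[\varphi]\le\eta_0(m,n,M)$. Then (1.1) is uniquely solvable for*

$$
2-\varepsilon<p<\frac{2m}{m-1}+\varepsilon.\tag{1.7}
$$

*Moreover, the solution $u\in H^m_0(\Omega)$ of $\Delta^mu=\operatorname{div}^mF$, with $F\in L^2\cap L^p$, satisfies*

$$
\|\nabla^mu\|_{L^p(\Omega)}\le C\|F\|_{L^p(\Omega)}\qquad\text{for }\ \Big|\frac1p-\frac12\Big|<\frac1{4m+2}+\varepsilon.\tag{1.8}
$$

*The numbers $\frac{2m}{m-1}$ and $\frac1{4m+2}$ cannot be increased, even for semialgebraic domains.*

*b) Let $\Omega$ be convex. If $n=4$, or if $m=3$ and $4\le n\le15$, then (1.1) is uniquely solvable for $2-\varepsilon<p<\infty$. For every $m$ and $n\ge5$ it is uniquely solvable for $2-\varepsilon<p<\frac{2(n-1)}{n-4}+\varepsilon$.*

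*c) Let $\Omega$ be convex and $n=3$ or $4$. If $u\in H^3_0(\Omega)$ and $\Delta^3u\in C_0^\infty(\Omega)$, then $\nabla^3u\in L^\infty(\Omega)$.*

Together with [S2], part (a) gives the sharp range in (1.1) on tame domains for every $m\ge 2$ and $n\ge4$. For the biharmonic equation and $n\ge5$, (1.7) reads $2-\varepsilon<p<4+\varepsilon$, and (1.8) reads $\frac53-\varepsilon<p<\frac52+\varepsilon$. For $W^{m,p}$ estimates on general Lipschitz domains, see [G].

We do not settle the range of $p$ for arbitrary Lipschitz domains. Part (a) shows that a counterexample below $\frac{2m}{m-1}$ must stay away from every cone on a positive proportion of scales. We also do not claim that the restrictions in (b) and (c) are necessary.

Part (c) is the triharmonic counterpart of the theorem of Mayboroda and Maz'ya [MM], who answered a question in [S3] by bounding the Hessian of a biharmonic function on a convex domain. See [KS] for the consequences for (1.1) when $m=2$. For operators of any order in plane convex domains, the $m$-th derivatives are bounded by a theorem of Kozlov and Maz'ya [KM2]. We know of no earlier result of this kind with $m\ge3$ and $n\ge3$.

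The proofs in [S3] bound the decay of a solution uniformly over the boundary, and so pay for the worst point everywhere. Here we weigh the decay near an edge of codimension $d$ against the number of balls needed to cover that edge. The counting is adapted from the quantitative stratification of Cheeger and Naber [CN]. Tangent cones were used for second order equations on subanalytic domains by Valette [Va].

On a cone, the weighted identities of Maz'ya and Shen become a single complex identity, (3.5). Its imaginary part remains useful after its real part has lost its sign. The observation that degrees close to the energy line are real comes from the work of Kozlov and Maz'ya; see [KMR, Chapter 7] and [K]. Lemma 3.6 gives a form of it valid for all $m$ and $n$, which is exactly strong enough for (1.7).

## 2. Reduction to Cones

In this section we prove Theorem 1.5. Let $K_\varphi=\{x_n\ge\varphi(x')\}$, and let $\Omega_\varphi$ be its interior. Write $\delta(x)$ for the distance to the boundary, $I(Q,r)$ for the part of the boundary in $B(Q,r)$, and

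$$
A(v;Q,r)=\Big(\frac1{|B(Q,r)|}\int_{B(Q,r)}|v|^2\Big)^{1/2},\qquad \mathcal B(u,v)=\int\nabla^mu\cdot\nabla^m\bar v .
$$

A *null solution* in a ball $B$ is a function $v\in H^m_{loc}(B)$ that vanishes outside $K_\varphi$ and is polyharmonic in $\Omega_\varphi\cap B$. Translating test functions upward and mollifying them shows that

$$
\mathcal B(v,\zeta)=0\quad\text{for all }\zeta\in H^m\text{ with compact support in }B\cap K_\varphi.\tag{2.1}
$$

The standard proof of Caccioppoli's inequality therefore applies. It gives

$$
\|v\|_{H^m(B(0,s))}\le C_{s,t}\|v\|_{L^2(B(0,t))},\qquad s<t,\tag{2.2}
$$

with a constant independent of $\varphi$.

The set $\mathcal F_0=\{\varphi\in\mathcal F:\varphi(0)=0\}$ is compact under locally uniform convergence. For $P=(P',\varphi(P'))$, the rescaled function $\varphi_{P,r}(y)=r^{-1}(\varphi(P'+ry)-\varphi(P'))$ belongs to $\mathcal F_0$.

For $\varphi\in\mathcal F_0$ and $0<t<1$, let $N(\varphi,t)$ be the least constant such that $A(v;0,t)\le N(\varphi,t)A(v;0,1)$ for all null solutions in $B(0,1)$. Clearly $N(\varphi,t)\le t^{-n/2}$.

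If $\varphi_i\to\varphi$, then by (2.2) an $L^2$-bounded sequence of null solutions for $\varphi_i$ has a subsequence converging in $L^2_{loc}$ to a null solution for $\varphi$. Hence $N(\cdot,t)$ is upper semicontinuous.

**Lemma 2.3.** *Let $\mathcal K\subset\mathcal F_0$ be a compact set of cones. Suppose that all homogeneous solutions on these cones have $\operatorname{Re}\lambda>\mu$. Then there are $C,\gamma>0$ such that $N(\varphi,t)\le Ct^{\mu+\gamma}$ for $\varphi\in\mathcal K$ and $0<t<1$.*

*Proof.* Fix $\varphi\in\mathcal K$. The null solutions in $L^2(B(0,1))$ form a Hilbert space. On it the operators $T_tv(x)=v(tx)$ form a strongly continuous semigroup, with $\|T_t\|=N(\varphi,t)$. By (2.2), $T_t$ is compact for $t<1$.

Suppose that the spectral radius of $T_{1/2}$ is positive. Then it is the modulus of an eigenvalue. The eigenspace is finite-dimensional and invariant under all $T_t$, so it contains a nonzero $v$ with $T_tv=t^\lambda v$ for all $t\le1$. This $v$ extends to a homogeneous solution. Thus in every case the spectral radius is less than $2^{-\mu}$.

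It follows that $N(\varphi,t_\varphi)<t_\varphi^{\mu+\gamma_\varphi}$ for some $t_\varphi<1$ and $\gamma_\varphi>0$. The same inequality holds in a neighborhood of $\varphi$, and finitely many such neighborhoods cover $\mathcal K$. Since $N(\varphi,st)\le N(\varphi,s)N(\varphi,t)$ for cones, iteration gives the lemma. ∎

**Lemma 2.4.** *Let $\varphi$ be Lipschitz. Suppose that its derivative along every line has total variation at most $V$. Then $\varphi$ is tame. In particular, convex and semialgebraic Lipschitz functions are tame, and so are functions in $C^1_0$.*

*Proof.* Let $M$ be the Lipschitz constant. Fix $x$ and set $q_e(s)=s^{-1}(\varphi(x+se)-\varphi(x))$ for $|e|=1$. If $h$ is the derivative along the ray, then $q_e(s)=\int_0^1h(ts)\,dt$. So $q_e$ has variation at most $V$ on $(0,\infty)$. Also $|q_e|\le M$ and $|q_e-q_{e'}|\le M|e-e'|$.

For $y=se$, the expression inside the supremum in (1.3) is $ts|q_e(ts)-q_e(s)|$. Let $\{e_i\}$ be a finite $\kappa$-net of the unit sphere. Treating the cases $ts\le\kappa r$ and $ts>\kappa r$ separately, we get

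$$
\omega_\varphi(x,r)\le2M\kappa+\sum_i\operatorname{Var}_{[\kappa r,r]}q_{e_i}.\tag{2.5}
$$

The integral of the sum against $dr/r$ over $(0,\infty)$ is bounded independently of $x$. Hence $[\varphi]\le2M\kappa$, and $\kappa$ is arbitrary.

For convex $\varphi$ we may take $V=2M$. For semialgebraic $\varphi$, the derivative along a line is piecewise monotone, with a number of pieces bounded independently of the line [D]. Finally, $C_0^\infty$ functions satisfy the hypothesis, and they approximate $C^1_0$ functions in the Lipschitz norm. ∎

Fix $p\ge1$ and $a\in\mathbb R$. In the next two statements we assume that

$$
d+p\operatorname{Re}\lambda>a\tag{2.6}
$$

for every homogeneous solution on a cone in $\mathcal F$ with an edge of codimension $d$, $1\le d\le n$.

A point $P$ of the graph is called *$\eta$-conical at scale $r$* if $\omega_\varphi(P',r/\eta)\le\eta^2$. Then $\psi=\varphi_{P,r}$ satisfies $|\psi(ty)-t\psi(y)|\le\eta$ for $|y|\le1/\eta$ and $0\le t\le1$. So any limit of such functions as $\eta\to0$ is a cone.

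**Lemma 2.7.** *There are $\gamma,\eta>0$ and $\rho\in(0,\frac1{10})$, depending on $m,n,M,p,a$, such that the following holds for $\varphi\in\mathcal F$. Let $P_0$ be on the graph, and let $v$ be a null solution in $B(P_0,4r)$. Let $Y\subset I(P_0,r)$ be a $\rho r$-separated set. Suppose each point of $Y$ is within $2\rho r$ of a point that is $\eta$-conical at scale $r$. Then*

$$
\sum_{P\in Y}A(v;P,4\rho r)^p\le\rho^{a-n+\gamma}A(v;P_0,4r)^p.\tag{2.8}
$$

*Proof.* The cones in $\mathcal F_0$ with an edge of codimension $d$ form a compact set $\mathcal K_d$. By (2.6) and Lemma 2.3, there are $C_1,\gamma>0$ such that

$$
N(\psi,t)^p\le C_1t^{a-d+2\gamma}\qquad\text{for }\psi\in\mathcal K_d,\ 1\le d\le n .
$$

Fix $\rho$ for the moment. Let $Z$ be the set of points of $I(P_0,2r)$ that are $\eta$-conical at scale $r$. We may assume $Z\neq\emptyset$. Choose $Z_0,\dots,Z_k\in Z$ successively, for as long as possible, so that each is at distance at least $\rho r$ from the affine span of the preceding ones. Then $Z$ lies within $\rho r$ of a $k$-plane. Therefore $Y$ has at most $C\rho^{-k}$ elements.

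We claim that if $\eta$ is small, depending on $\rho$, then $k\le n-1$ and

$$
N(\varphi_{P,r},6\rho)^p\le2C_1(6\rho)^{a-n+k+2\gamma}\qquad\text{for all }P\in Z .
$$

If not, there are counterexamples with $\eta\to0$ and a fixed $k$. Normalize them so that $P=0$ and $r=1$, and pass to a limit. We obtain a cone $\psi\in\mathcal F_0$ and affinely independent points $Z_0,\dots,Z_k$, such that $K_\psi$ is invariant under all dilations about each $Z_i$.

A dilation by $t$ about $Z_i$, followed by a dilation by $1/t$ about $Z_0$, is the translation by $(t^{-1}-1)(Z_i-Z_0)$. Hence $K_\psi$ is invariant under the span of the vectors $Z_i-Z_0$. Since $K_\psi\ne\mathbb R^n$, we have $k\le n-1$ and $\psi\in\mathcal K_{n-k}$. This contradicts the upper semicontinuity of $N(\cdot,6\rho)$, and the claim follows.

For $P\in Y$, choose $P^*\in Z$ within $2\rho r$ of $P$. Then $B(P,4\rho r)\subset B(P^*,6\rho r)$ and $B(P^*,r)\subset B(P_0,4r)$. So the left side of (2.8) is at most

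$$
C\rho^{-k}\rho^{a-n+k+2\gamma}A(v;P_0,4r)^p,
$$

with $C$ independent of $\rho$. Choose $\rho$ with $C\rho^\gamma\le1$, and then choose $\eta$. ∎

**Theorem 2.9.** *There are $\eta_0,\gamma_0>0$, depending on $m,n,M,p,a$, such that the following holds. Let $\varphi\in\mathcal F$ with $[\varphi]\le\eta_0$. Let $Q$ be on the graph, and let $v$ be a null solution in $B(Q,5R)$, $R\le1$. Then for $0<s\le R$,*

$$
\frac1{R^{n-1}}\int_{I(Q,R)}A(v;P,s)^p\,d\sigma(P)\le C\Big(\frac sR\Big)^{a-1+\gamma_0}A(v;Q,5R)^p,\tag{2.10}
$$

*where $C$ is independent of $v,Q,R,s$.*

*Proof.* Take $\gamma,\eta,\rho$ from Lemma 2.7, and put $r_j=\rho^jR$. Let $X_j$ be a maximal $r_j$-separated subset of $I(Q,R)$. Assign to each $P\in X_{j+1}$ a parent in $X_j$ at distance less than $r_j$. Call $P$ *good* if it lies within $2r_{j+1}$ of a point that is $\eta$-conical at scale $r_j$, and *bad* otherwise.

Lemma 2.7 applies to the good children of a point $P_0\in X_j$. Counting and inclusion of balls show that the bad children satisfy (2.8) with an extra factor $\Lambda=\Lambda(\rho,n,p,a)$. Choose $\theta\in(0,1)$ with $1+\theta\Lambda\le\rho^{-\gamma/2}$.

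Let $b(P)$ be the number of bad points among $P$ and its ancestors. Induction on $J$ gives

$$
\sum_{P\in X_J}\theta^{b(P)}A(v;P,4r_J)^p\le C\rho^{J(a-n+\gamma/2)}A(v;Q,5R)^p .
$$

We now bound $b(P)$ for $P\in X_J$. The ancestor of $P$ in $X_{j+1}$ is within $2r_{j+1}$ of $P$. If that ancestor is bad, then $P$ itself is not $\eta$-conical at scale $r_j$. In that case $\omega_\varphi(P',t)>\eta^2/2$ for $r_j/\eta\le t\le2r_j/\eta$. These intervals are disjoint, so (1.4) yields

$$
\frac{\eta^2\log2}2\,b(P)\le\int_{r_J/\eta}^{2R/\eta}\omega_\varphi(P',t)\frac{dt}t\le2\eta_0J\log\frac1\rho+C .
$$

If $\eta_0$ is small, then $\theta^{-b(P)}\le C\rho^{-J\gamma/4}$. Hence

$$
\sum_{P\in X_J}A(v;P,4r_J)^p\le C\rho^{J(a-n+\gamma/4)}A(v;Q,5R)^p.
$$

The sets $I(P,r_J)$, $P\in X_J$, cover $I(Q,R)$ and have measure at most $Cr_J^{n-1}$. Choosing $J$ with $r_{J+1}<s\le r_J$, we obtain (2.10) with $\gamma_0=\gamma/4$. ∎

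To pass to (1.1), we use Shen's criterion.

**Theorem 2.11** ([S2]). *Let $n\ge4$ and $q>2$. Problem (1.1) is uniquely solvable in $L^q$ if and only if there are $C,r_0>0$ such that*

$$
\Big(\frac1{r^{n-1}}\int_{I(Q,r)}|(\nabla^{m-1}v)^*|^q\Big)^{1/q}\le C\Big(\frac1{r^{n-1}}\int_{I(Q,2r)}|(\nabla^{m-1}v)^*|^2\Big)^{1/2}\tag{2.12}
$$

*whenever $Q\in\partial\Omega$, $0<r<r_0$, $\Delta^mv=0$ in $\Omega$, $(\nabla^{m-1}v)^*\in L^2(\partial\Omega)$, and $D^\alpha v=0$ on $I(Q,3r)$ for $|\alpha|\le m-1$.*

*Proof of Theorem 1.5.* Condition (1.6) is (2.6) with $a=(m-1)p+1$. Let $v$ be as in Theorem 2.11, and let $H$ denote the $L^2$ average on the right side of (2.12). Fix $P_0\in I(Q,r)$ and put $R=cr$, with $c$ small.

As in [S2, S3], the $L^2$ regularity estimate of [V, PV3] shows that $v$, extended by zero, is a null solution in $B(P_0,5R)$. By Poincaré's inequality,

$$
R^{1-m}A(v;P_0,5R)\le CH.
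$$

Theorem 2.9 now gives

$$
\frac1{R^{n-1}}\int_{I(P_0,R)}\big(s^{1-m}A(v;P,s)\big)^p\,d\sigma\le C\Big(\frac sR\Big)^{\gamma_0}H^p .
$$

Trivially $s^{1-m}A(v;P,s)\le C(R/s)^{m+n/2}H$. So the last estimate remains true with $p$ replaced by $q=p+\varepsilon$ and $\gamma_0$ by $\gamma_0/2$, provided $\varepsilon(2m+n)\le\gamma_0$.

Let $x$ lie in the non-tangential approach region at $P\in I(P_0,R)$. If $|x-P|\le R/2$, interior estimates give

$$
|\nabla^{m-1}v(x)|\le C\sup_{k\ge0}s_k^{1-m}A(v;P,s_k),\qquad s_k=2^{-k}R .
$$

If $|x-P|>R/2$, we have the standard bound $|\nabla^{m-1}v(x)|\le CH$, as in [S1, S2].

Replace the supremum by an $\ell^q$ sum, and cover $I(Q,r)$ by boundedly many sets $I(P_0,R)$. This proves (2.12) for $q=p+\varepsilon$, and hence for all smaller $q>2$. The exponents $2-\varepsilon<q\le2$ are covered by [V, PV3]. ∎

**Remark 2.13.** Suppose instead that (2.6) holds with $a=mp$, where $p>2$. For a null solution $v$ in $B(Q,5R)$, interior estimates give

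$$
\int_{\Omega\cap B(Q,cR)}|\nabla^mv|^q\le C\sum_{k\ge0}s_k\int_{I(Q,R)}\big(s_k^{-m}A(v;P,s_k)\big)^q\,d\sigma .
$$

As above, for some $q>p$ the right side is at most $CR^n(R^{-m}A(v;Q,5R))^q$. By Poincaré's inequality, the $L^q$ average of $\nabla^mv$ on $\Omega\cap B(Q,cR)$ is thus bounded by its $L^2$ average on $\Omega\cap B(Q,5R)$. The same is true on interior balls.

The real variable theorem [S4, Theorem 3.3] states that an operator $T$ bounded on $L^2(\Omega)$ is bounded on $L^t(\Omega)$, $2<t<q$, if $TF$ obeys this inequality on small boundary and interior balls whenever $F$ vanishes on a fixed multiple of the ball. It applies to $TF=\nabla^mu$. Since $T$ is self-adjoint, we obtain $\|\nabla^mu\|_t\le C\|F\|_t$ for $q'<t<q$.

## 3. Boundary Estimates on Lipschitz Domains

This section contains the proof of part (a) of the Main Theorem. Consider a cone with an edge $E$ of codimension $d$. Its epigraph is $K'\times E$, where $K'\subset E^\perp=\mathbb R^d$. The first lemma also holds for $m=1$.

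**Lemma 3.1.** *If $v$ is a homogeneous solution of degree $\lambda$, then some derivative of $v$ along $E$, of order $j\ge0$, is a homogeneous solution of degree $\lambda-j$ that is constant along $E$.*

*Proof.* Difference quotients of $v$ along $E$ are null solutions, bounded in $L^2_{loc}$. By (2.2), each derivative along $E$ is a null solution. It is homogeneous of one degree less. A nonzero homogeneous function in $L^2_{loc}$ has $\operatorname{Re}\lambda>-n/2$, so all derivatives of high order vanish. Take a nonzero derivative of maximal order. ∎

Thus it suffices to bound $\operatorname{Re}\lambda$ from below for homogeneous solutions in $K'\subset\mathbb R^d$. They satisfy (2.1) in $\mathbb R^d$. For such a solution we write

$$
z=\sigma+i\tau=\lambda-m+\frac d2 .
$$

The integral of $|\nabla^mv|^2$ over the ball of radius $r$ in $\mathbb R^d$ is $cr^{2\sigma}$ with $c>0$. In particular $\sigma>0$.

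The next bound is due to Kozlov and Maz'ya [KM1]. We include a short proof by translations, in the manner of Savaré [Sa].

**Lemma 3.2.** *We have $\sigma\ge\frac12$.*

*Proof.* Let $e$ be the projection of $e_n$ on $E^\perp$. Then $K'+he\subset K'$ for $h>0$, and $-e\notin K'$.

Put $w=\chi v$, where $\chi\in C_0^\infty(\mathbb R^d)$ is real and equals $1$ near $0$. If $\zeta\in H^m$ is supported in $K'$, then $\mathcal B(w,\zeta)=\mathcal B(\chi v,\zeta)-\mathcal B(v,\chi\zeta)$. The terms of top order cancel. One integration by parts gives $|\mathcal B(w,\zeta)|\le C\|\zeta\|_{H^{m-1}}$.

The translate $w_h=w(\cdot-he)$ is supported in $K'$ and has the same energy as $w$. Hence

$$
\|\nabla^m(w-w_h)\|_2^2=2\operatorname{Re}\mathcal B(w,w-w_h)\le C\|w-w_h\|_{H^{m-1}}\le Ch .
$$

Since $w_h=0$ on $B(0,ch)$, we obtain $h^{2\sigma}\le Ch$ for small $h$. ∎

Now let $d\ge2$. If $Y_k$ is a spherical harmonic of degree $k$, then

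$$
\begin{gathered}(-\Delta)^m(r^\lambda Y_k)=P_k(z)r^{\lambda-2m}Y_k,\\ P_k(z)=\prod_{j=0}^{m-1}(a_{kj}^2-z^2),\qquad a_{kj}=k+\frac d2-m+2j.\end{gathered}\tag{3.3}
$$

This follows by iterating $-\Delta(r^\lambda Y_k)=(k-\lambda)(k+\lambda+d-2)r^{\lambda-2}Y_k$. For $\Phi\in H^m(S^{d-1})$ with spherical harmonic components $\Phi_k$, set

$$
\mathcal Q_m(z;\Phi)=\sum_{k\ge0}P_k(z)\|\Phi_k\|_2^2 .
$$

**Lemma 3.4.** *If $v=r^\lambda\Phi$ is a homogeneous solution in $K'$, then*

$$
\mathcal Q_m(z;\Phi)=0.\tag{3.5}
$$

*Conversely, for real $z$ let $\nu(z)$ be the minimum of $\mathcal Q_m(z;\Phi)$ over all $\Phi$ supported in $K'$ with $\|\Phi\|_2=1$. Then $\nu$ is continuous. If $z>0$ and $\nu(z)=0$, every minimizer gives a homogeneous solution.*

*Proof.* Take $\zeta=\chi(r)\Phi$ in (2.1), with $\chi\in C_0^\infty(0,\infty)$. By (3.3) and the density of finite sums of harmonics in $H^m$,

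$$
0=\mathcal B(v,\zeta)=\mathcal Q_m(z;\Phi)\int_0^\infty r^{\lambda-2m+d-1}\overline{\chi(r)}\,dr .
$$

This gives (3.5).

For the converse, note that $P_k(z)\sim k^{2m}$ and that the dependence on $z$ is of lower order. By compactness the minimum is attained and is continuous in $z$. When it is zero, the Euler–Lagrange equation says that $r^\lambda\Phi$ is polyharmonic in the interior of $K'$. The condition $z>0$ makes this function belong to $H^m$ near the origin. ∎

**Lemma 3.6.** *If $\sigma\le\max\big(1,\frac{d-2m}m\big)$, then $z$ is real. If $z$ is real and $d>2m$, then $z>\frac d2-m$.*

*Proof.* Suppose that $\tau\ne0$. By conjugation we may take $\tau>0$. For real $a$, the arguments of $a+z$ and $a-z$ are $\operatorname{arccot}\frac{a+\sigma}\tau$ and $-\operatorname{arccot}\frac{a-\sigma}\tau$, where $\operatorname{arccot}$ takes values in $(0,\pi)$. Therefore $P_k(z)=|P_k(z)|e^{-i\vartheta_k}\neq0$, with

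$$
\vartheta_k=\sum_{j=0}^{m-1}\int_{a_{kj}-\sigma}^{a_{kj}+\sigma}\frac{\tau\,dt}{t^2+\tau^2}>0 .
$$

If $\vartheta_k<\pi$ for all $k$, then $\operatorname{Im}\mathcal Q_m(z;\Phi)<0$, contrary to (3.5). We check this in two cases.

If $\sigma\le1$, the intervals of integration do not overlap, because their centers are $2$ apart. So $\vartheta_k<\int_{\mathbb R}\tau(t^2+\tau^2)^{-1}dt=\pi$.

If $\sigma\le\frac{d-2m}m$, then $\sigma\le\frac d2-m\le a_{kj}$. For $a\ge\sigma$ the corresponding integral equals

$$
\arctan\frac{2\sigma\tau}{a^2-\sigma^2+\tau^2}\le\arcsin\frac\sigma a\le\frac{\pi\sigma}{2a}.
$$

Since $a_{kj}>\frac d2-m$ for $j\ge1$, we get $\vartheta_k<\frac{\pi m\sigma}{d-2m}\le\pi$.

Finally, let $z$ be real with $0<z\le\frac d2-m$. Then $P_0(z)\ge0$, and $P_k(z)>0$ for $k\ge1$. By (3.5), $\Phi$ is constant. As it vanishes on an open set, $\Phi=0$, a contradiction. ∎

**Theorem 3.7.** *Under the hypothesis of part (a) of the Main Theorem, problem (1.1) is uniquely solvable in the range (1.7), and (1.8) holds.*

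*Proof.* For $p=\frac{2m}{m-1}$, Lemma 3.1 reduces (1.6) to

$$
\sigma>s_d:=\frac{d-m-1}{2m}.
$$

If $d\le2m$, then $s_d<\frac12$, and Lemma 3.2 applies.

Let $d\ge2m+1$, and suppose that $\sigma\le s_d$. We have $s_d\le1$ for $d\le3m+1$, and $s_d\le\frac{d-2m}m$ for $d\ge3m-1$. By Lemma 3.6, $z$ is real and $z>\frac d2-m$. This is impossible, because

$$
\frac d2-m-s_d=\frac{(m-1)(d-2m-1)}{2m}\ge0 .
$$

Theorem 1.5 now gives (1.7).

For $p=\frac{2m+1}m$ and $a=mp$, condition (2.6) reduces to $\sigma>\frac d{4m+2}$. This number is less than $\frac12$ for $d\le2m$, and is at most $s_d$ for $d\ge2m+1$. So (1.8) follows from Remark 2.13. ∎

**Remark 3.8.** Sharpness comes from the exterior of a slender cone, as in [PV2]. We recall the argument to show that the examples are tame.

Let $d=2m+1$ and $K'=\{x_d\ge-M|x''|\}$, where $x''\in\mathbb R^{2m}$. Fix $\kappa\in(0,1)$. Then $\nu(\frac12)>0$, while $P_0(\frac12+\kappa)<0$. Functions that vanish near a given point are dense in $H^m(S^{2m})$. Approximating the constant $1$, we find that $\nu(\frac12+\kappa)<0$ for large $M$. By Lemma 3.4 there is a homogeneous solution $v$ of degree $\lambda\in(0,\kappa)$.

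Let $\Omega$ be the interior of $(K'\times\mathbb R^{n-d})\cap B(0,1)$. This is a semialgebraic Lipschitz domain. Let $r$ be the distance to the edge, which has codimension $2m$ in $\partial\Omega$. Since $K'$ is smooth away from its vertex, $(\nabla^{m-1}v)^*\le Cr^{\lambda-m+1}$. By homogeneity the reverse inequality holds near the origin. So this function lies in $L^2(\partial\Omega)$, but is not in $L^p$ near the origin when $p\ge\frac{2m}{m-1-\lambda}$. By Theorem 2.11, (1.1) fails for these $p$.

Likewise, $\nabla^mv\notin L^p$ near the origin for $p\ge\frac{2m+1}{m-\lambda}$. Let $u=\chi v$, with $\chi$ a cutoff at the origin. For $\zeta\in C_0^\infty(\Omega)$ and $q=\frac{2m+1}m$, the computation in Lemma 3.2 gives $|\mathcal B(u,\zeta)|\le C\|\zeta\|_{W^{m-1,q'}}$. By Sobolev's inequality, $\Delta^mu=\operatorname{div}^mF$ with $F\in L^p$, for all $p$ in a fixed interval to the right of $q$. Letting $\kappa\to0$ shows that (1.8) is sharp. This completes the proof of part (a).

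## 4. Boundary Estimates on Convex Domains

We turn to parts (b) and (c) of the Main Theorem. Now $\mathcal F$ is the family of convex functions, all of which are tame. After a rotation, a convex cone $K'$ lies in $\{x_d\ge0\}$.

**Lemma 4.1.** *Let $m\ge1$, $d\ge2$ and $0\le z\le\frac d2$. If $\Phi\ne0$ is supported in the upper hemisphere, then $\mathcal Q_m(z;\Phi)\ge0$. Equality holds only if $z=\frac d2$ and $\Phi$ is a multiple of $(x_d)_+^m$.*

*Consequently, a homogeneous solution on a convex cone with real $z$ has $z\ge\frac d2$, and $z>\frac d2$ unless the cone is a half-space.*

*Proof.* We have $P_k(0)\ge0$, with equality for only finitely many $k$. A nonzero finite sum of harmonics cannot vanish on an open set. So $\nu(0)>0$ for the half-space.

Suppose that $\nu(z)=0$ for some $z\in(0,\frac d2]$. By Lemma 3.4, a minimizer gives a homogeneous solution in the half-space, of degree $\lambda\le m$. Homogeneous solutions on a half-line are multiples of $t^m,\dots,t^{2m-1}$. By Lemma 3.1, $\lambda=m$ and the solution is a multiple of $(x_d)_+^m$.

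The first assertion follows from the continuity of $\nu$, and the second from (3.5). ∎

For the triharmonic equation, these inequalities of orders one and two control the imaginary part of (3.5).

**Lemma 4.2.** *Let $m=3$, and let $K'$ be convex. Then $z$ is real if $\sigma\le\frac d2-1$ and $d\le15$. It is also real if $\sigma\le\frac d2$ and $d=3$ or $4$.*

*Proof.* Let $L=-\Delta_{S^{d-1}}$ and $U=L-(d-1)$. Put $w=z^2-\frac{d^2}4=x+iy$. By (3.3), the forms $\mathcal Q_1(\frac d2;\cdot)$, $\mathcal Q_2(\frac d2;\cdot)$ and $\mathcal Q_3(z;\cdot)$ belong respectively to the operators

$$
U,\qquad L(L-2d)=U^2-2U-d^2+1,
$$

$$
(U-w)^3-8(U^2-w^2)+(16-4d^2)(U-w).
$$

Suppose that $\tau\ne0$, so that $y=2\sigma\tau\ne0$. Normalize $\|\Phi\|_2=1$, and write $q_j=\mathcal Q_j(\frac d2;\Phi)$. By Lemma 4.1, $q_1,q_2\ge0$. Dividing the imaginary part of (3.5) by $-y$, we obtain

$$
3q_2+6(1-x)q_1+h=0,\qquad h=3x^2-y^2-16x+13-d^2.\tag{4.3}
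$$

In both cases of the lemma $x=\sigma^2-\frac{d^2}4-\tau^2<0$.

If $\sigma\le\frac d2-1$, then $x\le1-d-\tau^2$ and $y^2\le(d-2)^2\tau^2$. Hence

$$
h\ge3\tau^4-(d^2-10d-6)\tau^2+2d^2+10d .
$$

For $d\le10$ every term is positive. For $11\le d\le15$ we have $(d^2-10d-6)^2<12(2d^2+10d)$. So $h>0$, which contradicts (4.3).

If $\sigma\le\frac d2$, then $x\le-\tau^2$ and $y^2\le d^2\tau^2$. Hence $h\ge3\tau^4+(16-d^2)\tau^2+13-d^2$. For $d=3$ this is positive, and again (4.3) fails.

For $d=4$ we have $h\ge-3$. Then (4.3) gives

$$
0\ge q_2+2q_1-1=\langle(L-7)\Phi,(L+1)\Phi\rangle .
$$

We show that this form is positive on nonzero functions supported in the hemisphere. Split $\Phi$ into a part depending only on $x_4$ and an orthogonal remainder. The form splits accordingly.

The odd reflection of the remainder contains only harmonics of degree at least $2$. On these $L\ge8$, so the remainder contributes a positive amount unless it is zero.

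Write the other part as $f(\phi)/\sin\phi$, where $\phi\in(0,\frac\pi2)$ is the polar angle. Then $f(0)=f(\frac\pi2)=f'(\frac\pi2)=0$, and $L+1$ acts as $f\mapsto-f''$. The contribution is a positive multiple of $\int(|f''|^2-8|f'|^2)\,d\phi$.

The function $f'$ has mean zero and vanishes at $\frac\pi2$. Under these constraints, the minimum of $\int|f''|^2/\int|f'|^2$ is attained at $f'=\cos k\phi-\cos\frac{k\pi}2$. It equals $k^2$, where $\frac{k\pi}2=4.49\ldots$ is the first positive root of $\tan s=s$. Since $k^2>8.1$, the form is positive. This contradiction finishes the proof. ∎

**Theorem 4.4.** *Part (b) of the Main Theorem holds.*

*Proof.* By Lemma 3.1, condition (1.6) reduces to $\sigma>\frac d2-1-\frac{d-1}p$. This is automatic for $d\le2$.

For $d\ge3$, Lemmas 3.6 and 4.1 give $\sigma>1$. That suffices for every $p$ if $d\le4$, and for $p=\frac{2(n-1)}{n-4}$ if $5\le d\le n$.

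If $m=3$ and $d\le15$, Lemmas 4.1 and 4.2 give $\sigma>\frac d2-1$, which suffices for every $p$. Now apply Theorem 1.5. ∎

Part (c) is an endpoint estimate, and compactness alone does not prove it near a half-space. There we need the sign of the first order perturbation. This mechanism underlies the asymptotic formulas of Kozlov and Maz'ya [KM2, KM3]. We give a direct proof of the bound required, for any $m$.

**Lemma 4.5.** *There is $\varepsilon_0=\varepsilon_0(m,n)>0$ with the following property. Let $\psi\ge0$ be convex on $\mathbb R^{n-1}$, with $\psi(0)=0$ and Lipschitz constant at most $\varepsilon_0$. If $v$ is a null solution for $\psi$ in $B(0,2)$, then $A(v;0,r)\le Cr^mA(v;0,2)$ for $0<r\le2$.*

*Proof.* We may assume that $v$ is real. Write $\Omega=\Omega_\psi$ and $\Pi=(x_n)_+^m$. Let $r_j=\theta^j$, with $\theta\le\frac1{64}$ to be chosen. Let $\beta_j\le\varepsilon_0$ be the Lipschitz constant of $\psi$ on $\{|x'|\le8r_j\}$.

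*Step 1. A substitute for $\Pi$.* Take a Whitney partition of unity $\{\chi_i\}$ of $\Omega$, with centers $x_i$, and put $g=\sum\psi(x_i')\chi_i$. In $\Omega\cap B(0,2r_j)$ we have $|g-\psi|\le C\beta_j\delta$, and $|\nabla^lg|\le C\beta_j\delta^{1-l}$ for $l\ge1$.

Define $D=(x_n-g)^m$ in $\Omega$ and $D=0$ elsewhere. Then $D\in W^{m,\infty}_{loc}(\mathbb R^n)$, and

$$
|\nabla^l(D-x_n^m)|\le C\beta_jr_j^{m-l}\quad\text{in }\Omega\cap B(0,2r_j),\qquad0\le l\le m.\tag{4.6}
$$

Also $|D-\Pi|\le C\beta_jr_j^m$ in all of $B(0,2r_j)$.

*Step 2. The coefficient of $\Pi$.* The function $W=x_n^m|x|^{-n}$ is the Kelvin transform of $x_n^m$, so it is polyharmonic away from $0$. Let $\chi$ be a smooth, radially nonincreasing cutoff, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$. Put $\chi_r=\chi(\cdot/r)$ and

$$
J_r(u)=\int_{\{x_n>0\}}u\,(-\Delta)^m(\chi_rW)\,dx .
$$

The kernel is supported where $\frac r2\le|x|\le r$, and $|J_r(u)|\le Cr^{-m}A(u;0,r)$.

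By scaling, $c_0=J_r(\Pi)$ is independent of $r$. To compute it, let $G(t)=\int((1-\chi)W)(x',t)\,dx'$. Then $G(t)=O(t^m)$ at $0$. For $t\ge1$ we have $G(t)=c_1t^{m-1}$, with $c_1>0$. Integration by parts gives

$$
c_0=-(-1)^m\int_0^\infty t^mG^{(2m)}(t)\,dt=-m!\,(m-1)!\,c_1<0 .
$$

Define

$$
a_j=J_{r_j}(v)/c_0,\qquad e_j=r_j^{-m}A(v-a_j\Pi;0,2r_j).
$$

Since $a_j-c=J_{r_j}(v-c\Pi)/c_0$, we have $e_j\le C\inf_cr_j^{-m}A(v-c\Pi;0,2r_j)$, with $C$ independent of $\theta$. It suffices to show that $|a_j|+e_j\le C(|a_0|+e_0)$.

*Step 3. Decay of the error.* Let $w\in H^m_0(\Omega\cap B(0,2r_j))$ solve $\mathcal B(w,\zeta)=-a_j\mathcal B(D,\zeta)$ for all $\zeta$ in that space. Since $x_n^m$ is polyharmonic, (4.6) gives $\|\nabla^mw\|_2\le C\beta_j|a_j|r_j^{n/2}$.

The function $u=v-a_jD-w$ is a null solution in $B(0,2r_j)$, and $r_j^{-m}A(u;0,2r_j)\le e_j+C\beta_j|a_j|$. By (2.2) and (4.6),

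$$
\Big(r_j^{-n}\int_{\Omega\cap B(0,r_j)}|\nabla^m(v-a_jx_n^m)|^2\Big)^{1/2}\le C(e_j+\beta_j|a_j|).\tag{4.7}
$$

In a half-space, a null solution is smooth up to the boundary and equals $c\Pi+O(|x|^{m+1})$. By compactness, if $\varepsilon_0$ is small depending on $\theta$, then

$$
\inf_cA(u-c\Pi;0,2r_{j+1})\le C\theta^{m+1}A(u;0,2r_j),
$$

with $C$ independent of $\theta$. Hence $e_{j+1}\le C\theta e_j+C_\theta\beta_j|a_j|$. We fix $\theta$ so that

$$
e_{j+1}\le\tfrac12e_j+C\beta_j|a_j|.\tag{4.8}
$$

*Step 4. The sign.* Put $\xi=\chi_{r_j}-\chi_{r_{j+1}}\ge0$. Then $c_0(a_j-a_{j+1})=\mathcal B(v,\xi W)$.

The function $\xi D|x|^{-n}$ is admissible in (2.1). So we may replace $\xi W$ by $\zeta=\xi|x|^{-n}(x_n^m-D)$ and integrate over $\Omega$ only. There $|\nabla^m\zeta|\le C\beta_jr_j^{-n}$. By (4.7),

$$
c_0(a_j-a_{j+1})=m!\,a_j\int_\Omega\partial_n^m\zeta+O\big(\beta_je_j+\beta_j^2|a_j|\big).
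$$

Let $S=\{0<x_n<\psi(x')\}$. Both $\int_\Omega\partial_n^m(\xi D|x|^{-n})$ and $\int_{\{x_n>0\}}\partial_n^m(\xi W)$ vanish. Also $x_n\le\beta_jr_j$ on $S\cap B(0,r_j)$. Therefore

$$
\int_\Omega\partial_n^m\zeta=-\int_S\partial_n^m(\xi W)=-m!\int_S\xi|x|^{-n}+O(\beta_j^2).
$$

Since $c_0<0$, we arrive at

$$
\begin{gathered}|a_{j+1}-(1-b_j)a_j|\le C\beta_j(e_j+\beta_j|a_j|),\\ b_j=\frac{(m!)^2}{|c_0|}\int_S\xi|x|^{-n}.\end{gathered}\tag{4.9}
$$

Clearly $0\le b_j\le C\beta_j$. For a lower bound, note that $\psi$ has a subgradient of length at least $\beta_{j+1}$ at some point of $\{|x'|\le r_j/8\}$. Let $e$ be its direction. As $\psi\ge0$ is convex, $\psi(x')\ge\beta_{j+1}r_j/8$ whenever $x'\cdot e\ge r_j/4$. It follows that $b_j\ge c\beta_{j+1}$.

*Step 5. Summation.* Put $X=\sum_{j<J}\beta_j|a_j|$ and $H=|a_0|+e_0$. From (4.8) and (4.9),

$$
\sum_{j\le J}e_j\le C(H+X),\qquad|a_J|+\sum_{j<J}b_j|a_j|\le CH+C\varepsilon_0X .
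$$

Moreover, $\beta_{j+1}|a_{j+1}|\le Cb_j|a_j|+C\varepsilon_0e_j$. Summing this inequality gives $X\le CH+C\varepsilon_0X$. For small $\varepsilon_0$ we conclude that $X\le CH$, and so $|a_J|+e_J\le CH$ for every $J$. ∎

The following local estimate implies part (c).

**Theorem 4.10.** *Let $\Omega$ be a bounded convex domain in $\mathbb R^n$, $n=3$ or $4$. There are $C,R_0>0$ with the following property. If $Q\in\partial\Omega$, $R<R_0$, $u\in H^3_0(\Omega)$ and $\Delta^3u=0$ in $\Omega\cap B(Q,4R)$, then*

$$
\sup_{\Omega\cap B(Q,R)}|\nabla^3u|\le CR^{-3}A(u;Q,4R).
$$

*Proof.* Near $Q$ the boundary is the graph of a convex $\varphi\in\mathcal F$. Fix $P\in I(Q,2R)$. By interior estimates it is enough to prove

$$
A(u;P,s)\le C(s/R)^3A(u;P,2R),\qquad0<s\le2R,\tag{4.11}
$$

uniformly in $P$.

Call a scale $r$ *flat* if $\varphi_{P,r}$ is within $\varepsilon_1$ of a linear function on $\{|y|\le4\}$. By convexity, its subgradients on $\{|y|\le2\}$ then differ by at most $C\varepsilon_1$. Replace $\varphi_{P,r}$ by the supremum of its supporting affine functions at these points. Then rotate so that a supporting hyperplane at $P$ becomes $\{x_n=0\}$. For small $\varepsilon_1$, Lemma 4.5 applies. It gives $A(u;P,s)\le C(s/r)^3A(u;P,r)$ for all $s\le r$.

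Let $\mathcal K$ be the compact set of cones in $\mathcal F_0$ whose distance on $\{|y|\le4\}$ from the linear functions is at least $\varepsilon_1/2$. By Lemmas 4.1 and 4.2 with $d=n$, all their homogeneous solutions have $\operatorname{Re}\lambda>3$. By Lemma 2.3, there is $\rho\in(0,\frac12)$ with $N(\psi,\rho)<\rho^3$ on $\mathcal K$.

By compactness and upper semicontinuity, there is $\eta>0$ such that the following holds. If $P$ is $\eta$-conical at scale $r$, then either $r$ is flat or $N(\varphi_{P,r},\rho)<\rho^3$.

Put $r_j=2\rho^jR$. Apply (2.5) with $2M\kappa=\eta^2/2$. The intervals $[\kappa r_j/\eta,r_j/\eta]$ have bounded overlap. So the number of scales $r_j$ at which $P$ is not $\eta$-conical is bounded independently of $P$ and $R$.

At those scales we use $N\le\rho^{-n/2}$. At every other scale before the first flat one, $A(u;P,r_{j+1})\le\rho^3A(u;P,r_j)$. From the first flat scale on, if there is one, we use Lemma 4.5. This proves (4.11). ∎

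## References

[CN] J. Cheeger and A. Naber, *Lower bounds on Ricci curvature and quantitative behavior of singular sets*, Invent. Math. 191 (2013).

[DKV] B. Dahlberg, C. Kenig and G. Verchota, *The Dirichlet problem for the biharmonic equation in a Lipschitz domain*, Ann. Inst. Fourier 36 (1986).

[D] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge Univ. Press, 1998.

[G] J. Geng, *Higher order elliptic equations on nonsmooth domains*, arXiv:2502.09339.

[KS] J. Kilty and Z. Shen, *A bilinear estimate for biharmonic functions in Lipschitz domains*, Math. Ann. 349 (2011).

[K] V. Kozlov, *On regularity of solutions of the Dirichlet problem for the polyharmonic operator*, J. Korean Math. Soc. 37 (2000).

[KM1] V. Kozlov and V. Maz'ya, *Spectral properties of the operator bundles generated by elliptic boundary value problems in a cone*, Funct. Anal. Appl. 22 (1988).

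[KM2] V. Kozlov and V. Maz'ya, *Boundary behavior of solutions to linear and nonlinear elliptic equations in plane convex domains*, Math. Res. Lett. 8 (2001).

[KM3] V. Kozlov and V. Maz'ya, *Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary*, Ann. Mat. Pura Appl. 184 (2005).

[KMR] V. Kozlov, V. Maz'ya and J. Rossmann, *Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations*, Amer. Math. Soc., 2001.

[MM] S. Mayboroda and V. Maz'ya, *Boundedness of the Hessian of a biharmonic function in a convex domain*, Comm. Partial Differential Equations 33 (2008).

[PV1] J. Pipher and G. Verchota, *The Dirichlet problem in $L^p$ for the biharmonic equation on Lipschitz domains*, Amer. J. Math. 114 (1992).

[PV2] J. Pipher and G. Verchota, *Maximum principles for the polyharmonic equation on Lipschitz domains*, Potential Anal. 4 (1995).

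[PV3] J. Pipher and G. Verchota, *Dilation invariant estimates and the boundary Gårding inequality for higher order elliptic operators*, Ann. of Math. 142 (1995).

[Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).

[S1] Z. Shen, *The $L^p$ Dirichlet problem for elliptic systems on Lipschitz domains*, Math. Res. Lett. 13 (2006).

[S2] Z. Shen, *Necessary and sufficient conditions for the solvability of the $L^p$ Dirichlet problem on Lipschitz domains*, Math. Ann. 336 (2006).

[S3] Z. Shen, *On estimates of biharmonic functions on Lipschitz and convex domains*, J. Geom. Anal. 16 (2006).

[S4] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).

[Va] G. Valette, *$W^{1,p}$ priori estimates for solutions of linear elliptic PDEs on subanalytic domains*, arXiv:2506.22913.

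[V] G. Verchota, *The Dirichlet problem for the polyharmonic equation in Lipschitz domains*, Indiana Univ. Math. J. 39 (1990).
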